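\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathbf g}
\newcommand{\CC}{\mathbf C}
\newcommand{\rr}{\mathbf r}
\newcommand{\nn}{\mathsf n}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
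\DeclareMathOperator{\diag}{diag}

\title{The sharp coverage error of bootstrap confidence sets\\ for spectral projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiplier bootstrap confidence ball of Naumov, Spokoiny and Ulyanov for a spectral projector of a Gaussian covariance matrix. The known bounds on its coverage error decay no faster than $n^{-1/2}$. We prove a finite-sample bound of order $1/n$. It has no logarithmic factors, does not involve the dimension $p$, and depends explicitly on the spectrum. At confidence levels of at least $1/2$ it is at most a constant times the square of the original bound. For a well separated leading eigenvector the new bound is sharp. We find the leading term of the coverage error in high dimension, and show that, when the effective rank is at most $n/\log n$, the bootstrap is asymptotically exact if and only if the bound tends to zero. In the spiked model the error has order $p^{3/2}/n$. The procedure therefore breaks down at $p\asymp n^{2/3}$, long before the estimator loses consistency.
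\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are independent $\mathcal N(0,\Sigma)$ vectors in $\R^p$, and put
\[
\widehat\Sigma=\frac1n\sum_{i=1}^nX_iX_i\T .
\]
Principal component analysis estimates a spectral projector $P$ of $\Sigma$ by the matching projector $\widehat P$ of $\widehat\Sigma$. For well separated eigenvalues this works as soon as the effective rank $\rr(\Sigma)=\Tr\Sigma/\|\Sigma\|$ is $o(n)$; see \cite{KLcov}. A confidence set for $P$ is harder to obtain, because the law of the Frobenius distance $\|\widehat P-P\|_2$ depends on the whole unknown spectrum.

Koltchinskii and Lounici \cite{KL,KLnew} proved a normal approximation for $\|\widehat P-P\|_2^2$ and made it usable by splitting the sample. Naumov, Spokoiny and Ulyanov \cite{NSU} proposed to find the radius of the confidence ball by a multiplier bootstrap. They bounded the coverage error by a quantity of order $n^{-1/2}$, up to logarithms of $n$ and $p$ and a factor that grows at least like $\rr^3(\Sigma)$ in the spiked model. The Gaussian comparison inequalities behind their proof were developed further in \cite{GNSU}. Jirak and Wahl \cite{JW} treated non-Gaussian data and blocks of eigenvalues, and replaced the effective rank by a relative rank. Bayesian and other resampling schemes are analysed in \cite{SS,SF}. L\"offler \cite{Lof} constructed Wald ellipsoids that are valid in the spiked model for $p=o(n^{2/3})$. None of these error bounds decays faster than $n^{-1/2}$.

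In fixed dimension, parity is known to give symmetric bootstrap regions an error of order $1/n$; see \cite{Hall}, and \cite{Koike} for expansions of the coverage probability of high-dimensional maxima. Recently Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU} proved a dimension-free $1/n$ bound in the central limit theorem for centered balls, under conditions on the spectrum. Their theorem concerns sums with known covariance, and they leave bootstrap calibration and nonlinear statistics as further directions. On the negative side, El Karoui and Purdom \cite{EP} showed that bootstrapping eigenvalues can fail when $p\asymp n$. To our knowledge, neither the true order of the coverage error of the procedure of \cite{NSU} nor its range of validity was known.

The contributions of this paper are as follows.
\begin{itemize}
\item We bound the coverage error by an explicit, dimension-free quantity $\Delta$ of order $1/n$. The result holds for every covariance matrix and every separated block of eigenvalues.
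\item For the leading eigenvector we compute the main term of the error in high dimension. When the eigenvalue is well separated, this term has order $\Delta$.
\item For such an eigenvector we show that $\Delta\to0$ is necessary and sufficient for asymptotic exactness, and we find the limiting coverage when it fails. In particular, $\rr(\Sigma)=o(n)$ is not sufficient.
\item We prove a second-order comparison inequality for polynomial perturbations of a Gaussian quadratic form (Lemma~\ref{l:gauss}). At upper quantiles it needs no assumption on the rank of the form.
\end{itemize}

Section~\ref{s:main} recalls the procedure and states the results, and Section~\ref{s:ex} gives examples. The proofs are in Section~\ref{s:proofs}. The Gaussian comparison inequality is proved in Section~\ref{s:gauss}, and the standard tools are listed in Appendix~\ref{s:app}.

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Frobenius norms, $|\cdot|$ for the Euclidean norm, and $\sd$ for the standard deviation. The standard normal density, distribution function and upper $\alpha$-quantile are $\varphi$, $\Phi$ and $z_\alpha$. Unless stated otherwise, $C$, $c$ and the constants in $\lesssim$ and $\asymp$ are absolute. The notation $U=O_*(b)$ means that $\|U\|_{L^s}\le C_sb$ for every $s<\infty$.

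\section{Procedure and main results}\label{s:main}

\subsection{Setup and problem}

Let $\sigma_1\ge\dots\ge\sigma_p\ge0$ be the eigenvalues of $\Sigma$. Fix an interval $\J\subset\{1,\dots,p\}$ of size $m<p$. Throughout, $k$ denotes an index in $\J$ and $j$ an index outside $\J$. We assume that $\sigma_k>0$ and $\sigma_k\ne\sigma_j$ for all such $j,k$, and that some $\sigma_j$ is positive. Let $P$ and $\widehat P$ project onto the eigenvectors of $\Sigma$ and $\widehat\Sigma$ with indices in $\J$. The setting of \cite{NSU} is the \emph{single eigenvalue case}, in which all $\sigma_k$ are equal.

The limiting covariance of the estimation error is the diagonal operator $\Gamma$ with entries
\[
\Gamma_{jk}=\frac{2\sigma_j\sigma_k}{(\sigma_j-\sigma_k)^2}.
\]
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Gamma_0=\Gamma/\|\Gamma\|_2$. Define the gaps
\[
d_j=\min_k|\sigma_j-\sigma_k|,\qquad d_k=\sigma_k\wedge\min_j|\sigma_j-\sigma_k|,\qquad \bar g=\min_{1\le i\le p}d_i,
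\]
and the quantities
\[
a=\max_{1\le i\le p}\frac{\sigma_i}{d_i},\qquad
\rho=\sum_{i=1}^p\frac{\sigma_i}{d_i},\qquad
\tau=\frac2{\bar g}\sum_{j,k}\frac{\sigma_j\sigma_k}{|\sigma_j-\sigma_k|},\qquad
\kappa=\frac{\tau}{\|\Gamma\|_2}.
\]
In the single eigenvalue case $\rho$ is the relative rank of \cite{JW}. We always have $a\ge1$, $\rho\ge m$, $\kappa\ge1$ and $\Tr\Gamma\le\tau\le\Tr\Gamma\,\|\Sigma\|/\bar g$.

\subsection{Bootstrap procedure}

The procedure is that of \cite{NSU}. Take independent $\mathcal N(0,1)$ variables $\eta_1,\dots,\eta_n$, independent of the data, and form
\[
\Sigma^\circ=\frac1n\sum_{i=1}^n(1+\eta_i)X_iX_i\T .
\]
Let $P^\circ$ project onto the eigenvectors of $\Sigma^\circ$ with indices in $\J$. A circle on $\Pb$, $\E$ or $\Cov$ indicates conditioning on the data. The confidence set is the ball $\{P':n\|\widehat P-P'\|_2^2\le\gamma^\circ_\alpha\}$, where
\[
\gamma_\alpha^\circ=\inf\bigl\{\gamma>0:\ \Pb^\circ\bigl(n\|P^\circ-\widehat P\|_2^2>\gamma\bigr)\le\alpha\bigr\}.
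\]
Its coverage error is
\[
e_n(\alpha)=\Pb\bigl(n\|\widehat P-P\|_2^2>\gamma_\alpha^\circ\bigr)-\alpha .
\]

\subsection{Main results. Bootstrap validity and its limits}

Put $\delta^2=a\rho/n$ in the single eigenvalue case, and $\delta^2=(a\rho+\tau)/n$ otherwise. Define
\begin{equation}\label{e:Delta}
\Delta=\kappa\delta^2+\frac{a^2\kappa^2}{n},\qquad
\beta=(1-\alpha)\vee\sum_{i>k_0}\lambda_i^2,
\end{equation}
where $k_0=1000$. We make no attempt to optimize $k_0$.

\begin{theorem}\label{t:main}
There are absolute constants $C,c$ such that, for all $n$, $p$, $\Sigma$ and $\J$ as above and all $\alpha\in(0,1)$,
\[
|e_n(\alpha)|\le C\beta^{-c}\Delta .
\]
In particular, in the single eigenvalue case,
\[
\sup_{0<\alpha\le1/2}|e_n(\alpha)|\lesssim\frac{a\kappa\,(\rho+a\kappa)}{n}.
\]
\end{theorem}

\begin{remark}
The bound $\diamondsuit$ of \cite[Theorem 2.1]{NSU} is a sum of nonnegative terms. With $t=\Tr\Sigma/\bar g$, one of them is at least $t^3\|\Gamma\|_2^{-1}(\log^3n/n)^{1/2}$. In the single eigenvalue case $a\le\rho\le t$ and $\|\Gamma\|_2\le\tau\le2t^2$. Hence
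\[
\Delta\le\frac{8t^6}{n\|\Gamma\|_2^2}\le\frac{8\,\diamondsuit^2}{\log^3n}.
\]
Theorem~\ref{t:main} also covers $\Gamma$ of rank one, for which $\diamondsuit$ is infinite.
\end{remark}

\begin{remark}
The factor $\beta^{-c}$ matters only at confidence levels below $1/2$, and then only if $\Gamma$ is close to having low rank. For example, if $\lambda_1^2\le1/(2k_0)$, the bound is uniform over $\alpha\in(0,1)$.
\end{remark}

The second theorem shows that $\Delta$ is the right quantity. It concerns the leading eigenvector along a sequence $\Sigma=\Sigma_n$, $p=p_n$. By scale invariance we take $\sigma_1=1$. Put
\[
\kappa_0=\frac{\Tr\Gamma}{\|\Gamma\|_2},\qquad
b_n=\frac{\kappa_0}{\sqrt2\,n}\sum_{j\ge2}\frac{\sigma_j(1-2\sigma_j)}{(1-\sigma_j)^2}.
\]

\begin{theorem}\label{t:sharp}
Let $\J=\{1\}$, $\sigma_1=1$ and $0<\sigma_2\le s_0$ for a fixed $s_0<1$, so that $\Delta\asymp\kappa_0(\kappa_0+\rr(\Sigma))/n$ with constants depending on $s_0$.
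\begin{enumerate}
\item[(i)] If $\|\Gamma\|_2\to\infty$ and $\Delta\to0$, then for every $\alpha\in(0,1)$
\[
e_n(\alpha)=\varphi(z_\alpha)\,b_n+o(\Delta).
\]
If moreover $s_0<1/2$, then $e_n(\alpha)\asymp\Delta$, with constants depending on $\alpha$ and $s_0$.
\item[(ii)] Let $s_0<1/2$ and $\rr(\Sigma)\le n/\log n$. Then $e_n(\alpha)\to0$ for every $\alpha\in(0,1)$ if and only if $\Delta\to0$.
\item[(iii)] In the setting of (ii), suppose that $\lambda_1\to0$, $\kappa_0^2/n\to v<\infty$ and $b_n\to b\in[0,\infty]$. Then the coverage probability tends to $\Phi\bigl(z_\alpha\sqrt{1+9v}-b\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Eigenvalues below and above $\sigma_1/2$ enter $b_n$ with opposite signs and can cancel. This is why the lower bounds assume $s_0<1/2$. We do not claim that the dependence of $\Delta$ on a vanishing gap or on a growing $m$ is sharp. Both theorems use the Gaussianity of the data, as does \cite{NSU}.
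\end{remark}

\section{Examples}\label{s:ex}

\paragraph{Effective rank.} Let $m\lesssim1$, $\|\Sigma\|\lesssim\bar g$ and $\|\Gamma\|_2\gtrsim1$. In the single eigenvalue case
\[
\Delta\asymp\frac{\rr^2(\Sigma)}{n\|\Gamma\|_2}.
\]
So $\rr(\Sigma)=o(n^{1/2})$ is always sufficient in this class. The bound of \cite{NSU} needs $\rr(\Sigma)=o(n^{1/6})$.

\paragraph{Spiked model.} Let $\Sigma=\diag(1,s,\dots,s)$ with fixed $s\in(0,1/2)$, and let $\J=\{1\}$. Then $\Delta\asymp p^{3/2}/n$. If $p\to\infty$ and $p=o(n^{2/3})$, then
\[
e_n(\alpha)=(1+o(1))\,\varphi(z_\alpha)\,\frac{s(1-2s)}{\sqrt2\,(1-s)^2}\,\frac{p^{3/2}}n .
\]
Since $p$ may grow arbitrarily slowly, the rate $1/n$ cannot be improved. If $n^{2/3}\ll p\le n/\log n$, the coverage probability tends to zero, although $\widehat P$ is consistent.

\paragraph{Many small eigenvalues.} Let $\Sigma=\diag(1,1/p,\dots,1/p)$ and $\J=\{1\}$. Here $\rr(\Sigma)<2$ and the gap tends to $1$. Nevertheless, if $p/n\to v>0$, the coverage probability tends to $\Phi(z_\alpha\sqrt{1+9v})$. Thus the second term of $\Delta$ is needed as well.

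\paragraph{Polynomial decay.} Let $\sigma_i=i^{-\theta}$ with fixed $\theta>1$, and let $\J=\{J\}$ with $2\le J\le p/2$. Then $a\asymp J$, $\rho\asymp J\log J$ and $\kappa\asymp\log J$, with constants depending on $\theta$. Hence $\Delta\asymp J^2\log^2J/n$. For comparison, the Gaussian approximation rate obtained in \cite{JW} for this model is $J(\log J\log n)^{3/2}/\sqrt n$.

\section{Proofs}\label{s:proofs}

The plan is as follows. In Sections~\ref{s:pert} and~\ref{s:conc} we replace both statistics by their Taylor polynomials of degree four. In Sections~\ref{s:X} and~\ref{s:boot} we write each polynomial as a perturbation of the same Gaussian quadratic form $F$. Lemma~\ref{l:gauss} then expresses the coverage error through a linear functional of these perturbations. The perturbations have size $n^{-1/2}$, but their conditional means given the Gaussian vector underlying $F$ have size $1/n$. This gives Theorem~\ref{t:main} in Section~\ref{s:pf1}. In Section~\ref{s:pf2} we compute these means and prove Theorem~\ref{t:sharp}.

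We work in an eigenbasis of $\Sigma$ and write $X_i=\Sigma^{1/2}\tilde X_i$ with $\tilde X_i$ standard Gaussian. Split $X_i=(Y_i,Z_i)$ and $\tilde X_i=(\tilde Y_i,\tilde Z_i)$ into the coordinates inside and outside $\J$. Let $\Sigma_Y$ and $\Sigma_Z$ be the diagonal blocks of $\Sigma$. Let $\HH$ be the space of matrices $(K_{jk})$ with the Frobenius inner product. The operator $\Gamma$ acts on $\HH$ entrywise. We assume throughout that
\begin{equation}\label{e:stand}
\delta\le1,\qquad\rho\log n\lesssim an .
\end{equation}
In particular $m\le\rho\le n$. The next lemma shows that this costs nothing in Theorem~\ref{t:main}.

\begin{lemma}\label{l:size}
We have $m\le a^2\kappa^2$ and $\rho\le2a^3\kappa^2$. Consequently, $\Delta\le1$ implies \eqref{e:stand}.
\end{lemma}

\begin{proof}
Let $\tau_{jk}$ be the summands of $\tau$. Since $\sigma_k\ge\bar g$, we have $\tau_{jk}\ge2(1\wedge\sigma_j/\bar g)$, while $\Gamma_{jk}\le2a^2(1\wedge\sigma_j/\bar g)$. Summing over $k$ in the row that contains the largest entry of $\Gamma$ gives $\tau\ge m\|\Gamma\|/a^2$. For the $k$ nearest to $j$ we have $\tau_{jk}\ge2\sigma_j/d_j$. Hence also $\tau\ge(\|\Gamma\|/a^2)\sum_j\sigma_j/d_j$.

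Now $\|\Gamma\|_2^2\le\tau\|\Gamma\|$, so $\kappa^2\ge\tau/\|\Gamma\|$. Both $m$ and $\sum_j\sigma_j/d_j$ are therefore at most $a^2\kappa^2$, which proves the two inequalities. Finally, $\delta^2\le\Delta$ and $n\Delta\ge\kappa a\rho\ge(\rho/a)^{3/2}/\sqrt2$.
\end{proof}

\subsection{Expansion of spectral projectors}\label{s:pert}

We use the Riccati equation for invariant subspaces \cite{Stewart}, with relative weights in the spirit of \cite{JW}. Let $W=\diag(d_i^{-1/2})$; the same letter denotes its two diagonal blocks. For a symmetric matrix $A$, write $G=A_{\J\J}$, $B=A_{\J^c\J}$ and $D=A_{\J^c\J^c}$. For $K\in\HH$ put
\[
(\LL K)_{jk}=\frac{K_{jk}}{\sigma_k-\sigma_j},\qquad
\M_AK=\LL(DK-KG),\qquad
\|K\|_w^2=\frac1{\bar g}\sum_{j,k}|\sigma_k-\sigma_j|K_{jk}^2 .
\]
Since $d_j$ and $d_k$ lie between $\bar g$ and $|\sigma_k-\sigma_j|$,
\begin{equation}\label{e:norms}
\begin{gathered}
\|K\|_2\le\|K\|_w,\qquad
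\|W^{-1}K\|_2\vee\|KW^{-1}\|_2\le\bar g^{1/2}\|K\|_w,\\
\|\LL K\|_w\le\bar g^{-1/2}\bigl(\|WK\|_2\wedge\|KW\|_2\bigr).
\end{gathered}
\end{equation}
Let $\|K\|_\star=\|W^{-1}KW\|$ in the single eigenvalue case, and $\|K\|_\star=\|K\|_w$ otherwise. In both cases $\|K\|_\star$ dominates $\|K\|$ and $\|W^{-1}KW\|$. If $N$ is either of the norms $\|\cdot\|_w$ and $\|\cdot\|_\star$, then
\begin{equation}\label{e:mult}
N(\M_AK)\le2\|WAW\|N(K),\qquad N\bigl(\LL(KB\T K')\bigr)\le\|WAW\|\,N(K)\,\|K'\|_\star .
\end{equation}
For $\|\cdot\|_w$ this follows from \eqref{e:norms} and the identity
\[
KB\T K'W=(KW^{-1})(WB\T W)(W^{-1}K'W).
\]
In the single eigenvalue case $d_k=\bar g$, so $\|\LL K\|_\star=\|WKW\|$ and $\|WKW^{-1}\|\le\|K\|_\star$. This gives \eqref{e:mult} for $\|\cdot\|_\star$.

Put $\nn(A)=\|WAW\|\vee\|\LL B\|_\star$, and define
\[
K_1=\LL B,\qquad K_l=\M_AK_{l-1}-\sum_{i+i'=l-1}\LL(K_iB\T K_{i'})\quad(l\ge2).
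\]
Given a second symmetric matrix $A'$, with corresponding $B'$ and $K_l'$, let $J_l=K_l'-K_l$ and
\begin{align*}
Q_2(A,A')&=\|J_1\|_2^2,\qquad Q_3(A,A')=2\langle J_1,J_2\rangle,\\
Q_4(A,A')&=\|J_2\|_2^2+2\langle J_1,J_3\rangle-\|K_1\T J_1\|_2^2-\|J_1K_1'{}\T\|_2^2 .
\end{align*}
Each $Q_l$ is a homogeneous polynomial of degree $l$ in $(A,A')$. Let $P(A)$ be the spectral projector of $\Sigma+A$ with indices in $\J$.

\begin{lemma}\label{l:pert}
Let $\nn=\nn(A)+\nn(A')$ and $\mathsf b=\|\LL B\|_w+\|\LL B'\|_w$. Then $|Q_4|\lesssim\mathsf b^2\nn^2$. If $\nn\le1/8$, then
\[
\Bigl|\tfrac12\|P(A)-P(A')\|_2^2-Q_2-Q_3-Q_4\Bigr|\lesssim\mathsf b^2\nn^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:mult} and induction, $\|K_l\|_\star\le c_l\nn^l$ and $\|K_l\|_w\le c_l\nn^{l-1}\mathsf b$. Here $c_1=1$ and $c_l=2c_{l-1}+\sum_{i+i'=l-1}c_ic_{i'}$. These are the Catalan numbers, so $c_l\le4^{l-1}$. The bound on $Q_4$ follows.

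Let $\nn\le1/8$. Then $K=\sum_lK_l$ converges and satisfies $K=\LL(B+DK-KG-KB\T K)$. This equation says that the graph $\{(y,Ky)\}$ is invariant under $\Sigma+A$.

We check that the graph is the range of $P(A)$. For $0\le t\le1$ we have $-W^{-2}/8\preceq tA\preceq W^{-2}/8$. By Weyl's monotonicity, the eigenvalues of $\Sigma+tA$ with indices in $\J$ stay separated from the others. So $P(tA)$ is continuous in $t$. The orthogonal projector onto the graph built from $tA$ is also continuous, commutes with $P(tA)$, and equals it at $t=0$. The trace of the product of the two is a continuous integer, so they coincide for all $t$.

Using the orthonormal bases $\binom{I}{K'}(I+K'{}\T K')^{-1/2}$ and $\binom{-K\T}{I}(I+KK\T)^{-1/2}$, we obtain
\[
\tfrac12\|P(A)-P(A')\|_2^2=\Tr\bigl[(K'-K)\T(I+KK\T)^{-1}(K'-K)(I+K'{}\T K')^{-1}\bigr].
\]
Expand the two inverses. In each term, bound the two factors coming from $K'-K$ in the Frobenius norm and the others in the operator norm. The terms of degree at most four give $Q_2+Q_3+Q_4$, and the rest is $O(\mathsf b^2\nn^3)$.
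\end{proof}

\subsection{Concentration inequalities}\label{s:conc}

Let $E=\widehat\Sigma-\Sigma$ and $E^\circ=\Sigma^\circ-\widehat\Sigma$. From now on $G,B,D$ are the blocks of $E$, and $G^\circ,B^\circ,D^\circ$ those of $E^\circ$. We normalize the statistics and the quantile:
\[
T=\frac{n\|\widehat P-P\|_2^2}{\|\Gamma\|_2},\qquad
T^\circ=\frac{n\|P^\circ-\widehat P\|_2^2}{\|\Gamma\|_2},\qquad
q^\circ=\frac{\gamma_\alpha^\circ}{\|\Gamma\|_2}.
\]
Put $T_l=2nQ_l(0,E)/\|\Gamma\|_2$ and $T_l^\circ=2nQ_l(E,E+E^\circ)/\|\Gamma\|_2$. Let $\bar T=T_2+T_3+T_4$ and $\bar T^\circ=T_2^\circ+T_3^\circ+T_4^\circ$.

The vectors $V_i=(2/\|\Gamma\|_2)^{1/2}\LL(Z_iY_i\T)\in\HH$ are centered, with covariance $\Gamma_0$ and $\E\|V_i\|_w^2=\kappa$. Define
\[
\xi=\frac1{\sqrt n}\sum_iV_i,\qquad
\xi^\circ=\frac1{\sqrt n}\sum_i\eta_iV_i,\qquad
\zeta=\M_E\xi^\circ+\M_{E^\circ}\xi .
\]
The definitions of $Q_2$ and $Q_3$ give
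\begin{equation}\label{e:T}
\bar T=\|\xi\|_2^2+2\langle\xi,\M_E\xi\rangle+T_4,\qquad
\bar T^\circ=\|\xi^\circ+\zeta\|_2^2+T_{\rm odd}+U,
\end{equation}
where $T_{\rm odd}=2\langle\xi^\circ,\M_{E^\circ}\xi^\circ\rangle$ is odd in $\eta$, and $U=T_4^\circ-\|\zeta\|_2^2$. We use hypercontractivity (fact (F1) of the Appendix) without comment to pass from second moments of polynomials to $O_*$ bounds.

\begin{lemma}\label{l:basic}
We have $\nn(E)+\nn(E^\circ)=O_*(\delta)$ and $\|\xi\|_w+\|\xi^\circ\|_w=O_*(\sqrt\kappa)$. The variables $T_4$, $T_4^\circ$ and $\|\zeta\|_2^2$ are $O_*(\kappa\delta^2)$. Moreover,
\[
\Pb\bigl(|T-\bar T|+|T^\circ-\bar T^\circ|>\kappa\delta^{5/2}\bigr)\lesssim\delta^8 .
\]
\end{lemma}

\begin{proof}
The covariance of $WX_i$ has norm $a$ and trace $\rho$. Apply Lemma~\ref{l:wishart} with weights $1/n$, and conditionally on $\eta$ with weights $\eta_i/n$. By \eqref{e:stand},
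\[
\|WEW\|+\|WE^\circ W\|=O_*\Bigl(\sqrt{\frac{a\rho}n}+\frac{\rho\sqrt{\log n}}n+\frac a{\sqrt n}\Bigr)=O_*\Bigl(\sqrt{\frac{a\rho}n}\Bigr).
\]
In the single eigenvalue case $\nn(A)=\|WAW\|$. Otherwise we also use $\E\|\LL B\|_w^2=\E\|\LL B^\circ\|_w^2=\tau/(2n)$. The remaining $O_*$ bounds follow from \eqref{e:mult} and Lemma~\ref{l:pert}. On the event $\nn(E)+\nn(E^\circ)\le1/16$, both remainders are bounded by a variable that is $O_*(\kappa\delta^3)$. Markov's inequality gives the last claim.
\end{proof}

For the cubic terms, Lemma~\ref{l:basic} gives only $O_*(\kappa\delta)$. We need the following sharper estimate.

\begin{lemma}\label{l:cubic}
Let $H$ be a nonrandom symmetric operator on $\HH$ with $\|H\|\le1$. Let $\xi',\xi''\in\{\xi,\xi^\circ\}$ and $E'\in\{E,E^\circ\}$. Then $\Theta=\langle H\xi',\M_{E'}\xi''\rangle$ satisfies
\[
|\E\Theta|\lesssim\kappa\rho/n,\qquad\Theta-\E\Theta=O_*(a\kappa/\sqrt n).
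\]
Moreover,
\begin{equation}\label{e:cubic}
\E^\circ\langle H\xi^\circ,\zeta\rangle=\Bigl(1-\frac1n\Bigr)\Tr(H\M_E\Gamma_0)+\E\langle H\xi^\circ,\zeta\rangle+O_*\Bigl(\frac{\kappa\sqrt{a\rho}}n\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=n^{-2}\sum_{i,t,l}h_{itl}$ with $h_{itl}=\langle HV_i',\M_{A_t}V_l''\rangle$. Here $V_i'$ and $V_i''$ are $V_i$ or $\eta_iV_i$, and $A_t$ is $X_tX_t\T-\Sigma$ or $\eta_tX_tX_t\T$. Note that $\M_\Sigma=-I$. For $x=(y,z)$ and $u,v\in\HH$,
\[
\langle u,\M_{xx\T}v\rangle=\langle(\LL u)\T z,v\T z\rangle-\langle(\LL u)y,vy\rangle .
\]
By \eqref{e:norms}, the factors containing $u$ have length at most $\bar g^{-1/2}\|u\|_2|Wx|$, and those containing $v$ at most $\bar g^{1/2}\|v\|_w|Wx|$. For $x=X_t$ we have $|Wx|=O_*(\sqrt\rho)$. If the matrix $u$ or $v$ is independent of $X_t$, then in its factor $|Wx|$ can be replaced by $O_*(\sqrt a)$, by conditioning on that matrix. Hence
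\[
h_{itl}=\begin{cases}
O_*(\kappa a)&\text{if }t\notin\{i,l\},\\
O_*(\kappa\sqrt{a\rho})&\text{if $t$ equals exactly one of $i,l$},\\
O_*(\kappa\rho)&\text{if }i=t=l.
\end{cases}
\]
We split the sum into four parts and use (F4).
\begin{itemize}
\item If $i,t,l$ are distinct, the kernel is centered in each observation. This part is $O_*(a\kappa/\sqrt n)$.
\item If $i=l\ne t$, the kernel is centered in observation $t$. Its average over observation $i$ contributes a sum of independent centered terms, which is $O_*(a\kappa/\sqrt n)$. What remains is centered in both observations and contributes $O_*(a\kappa/n)$.
\item If $t$ equals exactly one of $i,l$, the kernel is odd in $Z_i$ and in $Z_l$. So it is centered in both observations, and this part is $O_*(\kappa\sqrt{a\rho}/n)$.
\item The terms with $i=t=l$ contribute $\E\Theta=O(\kappa\rho/n)$ and a fluctuation $O_*(\kappa\rho/n^{3/2})$.
\end{itemize}
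Since $a\le\rho\le an$, this proves the bounds on $\Theta$.

For \eqref{e:cubic}, note that $\E^\circ$ keeps only the terms with $i=l$ in $\langle H\xi^\circ,\M_E\xi^\circ\rangle$, and only those with $i=t$ in $\langle H\xi^\circ,\M_{E^\circ}\xi\rangle$. The sum of independent terms in the second item is then $(1-1/n)\Tr(H\M_E\Gamma_0)$. All other fluctuations are $O_*(\kappa\sqrt{a\rho}/n)$.
\end{proof}

\subsection{Approximation in the $X$-world}\label{s:X}

As in \cite{KL,NSU}, we condition on the $Y_i$. Let $\tilde Y$ and $\tilde Z$ be the matrices with columns $\tilde Y_i$ and $\tilde Z_i$. Put
\[
S=\tilde Y\tilde Y\T/n,\qquad\g=\tilde Z\tilde Y\T(nS)^{-1/2},\qquad F=\langle\Gamma_0\g,\g\rangle,\qquad R=\bar T-F .
\]
The matrix $(nS)^{-1/2}\tilde Y$ has orthonormal rows. So, given $\tilde Y$, the entries of $\g$ are some of the coordinates of $\tilde Z$ in an orthonormal basis. In particular, $\g$ is a standard Gaussian element of $\HH$ independent of $\tilde Y$. Given $\tilde Y$, the variable $R$ is a polynomial in $\tilde Z$. Set
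\[
\epsilon_0=\frac{a\kappa}{\sqrt n}+\kappa\delta^2 .
\]

\begin{lemma}\label{l:X}
We have $R=O_*(\epsilon_0)$ and $\E[R\mid\g]=O_*(\kappa\delta^2)$.
\end{lemma}

\begin{proof}
Let $\Upsilon$ be the entrywise square root of $\Gamma_0$ with the signs of $\sigma_k-\sigma_j$. Then $\xi=\Upsilon(\g S^{1/2})$. Put $\xi_0=\Upsilon\g$, so that $F=\|\xi_0\|_2^2$. For a fixed $m\times m$ matrix $M$ we have $\|\Upsilon(\g M)\|_w=O_*(\sqrt\kappa\|M\|)$.

Lemma~\ref{l:wishart} gives $\|S-I\|=O_*(\sqrt{m/n})$. Also $\|S^{1/2}-I\|\le\|S-I\|$ and $S^{1/2}-I=\frac12(S-I)-\frac12(S^{1/2}-I)^2$. Therefore
\[
\|\xi-\xi_0\|_w=O_*\bigl(\sqrt{\kappa m/n}\bigr),\qquad
\|\xi\|_2^2-F=\langle\Gamma_0\g,\g(S-I)\rangle+O_*(\kappa m/n).
\]
Given $\g$, the inner product has mean zero and variance at most $2\|(\Gamma_0\g)\T\g\|_2^2/n$. The expectation of this bound is at most $2(3\kappa^2+m)/n$, which is $O(a^2\kappa^2/n)$ by Lemma~\ref{l:size}. Since $m/n\le\delta^2$, Lemmas~\ref{l:basic} and~\ref{l:cubic} now give $R=O_*(\epsilon_0)$.

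It remains to bound $\E[T_3\mid\g]$. By \eqref{e:mult}, replacing $\xi$ by $\xi_0$ in $T_3$ costs $O_*(\kappa\delta\sqrt{m/n})$. Moreover,
\[
\E[G\mid\g]=0,\qquad\E[D\mid\g]=D_0:=\Sigma_Z^{1/2}(\g\g\T-mI)\Sigma_Z^{1/2}/n .
\]
Hence
\begin{equation}\label{e:condT3}
\E[T_3\mid\g]=2\langle\xi_0,\LL(D_0\xi_0)\rangle+O_*\bigl(\kappa\delta\sqrt{m/n}\bigr).
\end{equation}
By (F3), $\|WD_0W\|=O_*((\rho+am)/n)=O_*(\delta^2)$. So \eqref{e:condT3} is $O_*(\kappa\delta^2)$.
\end{proof}

\subsection{Approximation in the bootstrap world}\label{s:boot}

Given the data, $\xi^\circ$ and $\zeta$ are linear in $\eta$. Put
\[
\widehat\Gamma=\Cov^\circ(\xi^\circ)=\frac1n\sum_iV_i\otimes V_i,\qquad
\widetilde\Gamma=\Cov^\circ(\xi^\circ+\zeta),\qquad
\Xi=\widetilde\Gamma-\Gamma_0 .
\]
The entries of $\Xi$ are polynomials in the data.

By the polar decomposition, $\xi^\circ+\zeta=\widetilde\Gamma^{1/2}\Pi\eta$ for a partial isometry $\Pi$. Let $\eta'$ be an independent standard Gaussian element of $\HH$, and put $\g^\circ=\Pi\eta+(I-\Pi\Pi\T)\eta'$. Given the data, the entries of $\g^\circ$ are some of the coordinates of $(\eta,\eta')$ in an orthonormal basis, and $\xi^\circ+\zeta=\widetilde\Gamma^{1/2}\g^\circ$. So \eqref{e:T} becomes
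\begin{equation}\label{e:Tb}
\bar T^\circ=F^\circ+R^\circ,\qquad F^\circ=\langle\Gamma_0\g^\circ,\g^\circ\rangle,\qquad R^\circ=\langle\Xi\g^\circ,\g^\circ\rangle+T_{\rm odd}+U .
\end{equation}

\begin{lemma}\label{l:boot}
We have $\Tr\Xi=O_*(\epsilon_0)$ and $\|\Xi\|_2^2=O_*\bigl(\epsilon_0^2+(\lambda_1+\kappa/\sqrt n)\kappa\delta^2\bigr)$. If $H$ is a nonrandom diagonal operator on $\HH$ with $\|H\|\le1$, then
\begin{equation}\label{e:condXi}
\E[\Tr(H\Xi)\mid\g]=2\E\langle H\xi^\circ,\zeta\rangle+\E[\langle H\zeta,\zeta\rangle\mid\g]+O_*\Bigl(\frac{\kappa(am+\sqrt{a\rho})}n\Bigr).
\end{equation}
In particular, $\E[\Tr(H\Xi)\mid\g]=O_*(\kappa\delta^2)$.
\end{lemma}

\begin{proof}
Since $\|V_i\|_2^2=O_*(\kappa)$, both $\Tr(\widehat\Gamma-\Gamma_0)$ and $\|\widehat\Gamma-\Gamma_0\|_2$ are $O_*(\kappa/\sqrt n)$. Next,
\begin{gather*}
\Tr(H\Xi)=\Tr\bigl(H(\widehat\Gamma-\Gamma_0)\bigr)+2\E^\circ\langle H\xi^\circ,\zeta\rangle+\E^\circ\langle H\zeta,\zeta\rangle,\\
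\|\Xi\|_2\le\|\widehat\Gamma-\Gamma_0\|_2+2\bigl(\|\widehat\Gamma\|\,\E^\circ\|\zeta\|_2^2\bigr)^{1/2}+\E^\circ\|\zeta\|_2^2 .
\end{gather*}
The first two claims follow from Lemmas~\ref{l:basic} and~\ref{l:cubic}.

To prove \eqref{e:condXi}, let $v_i=(nS)^{-1/2}\tilde Y_i$. Then $|v_i|^2$ is the squared length of the projection of a fixed unit vector onto a uniformly random $m$-dimensional subspace of $\R^n$. So $|v_i|^2=O_*(m/n)$. With $\g_j$ the $j$th row of $\g$,
\[
\E[\tilde Z_{ij}^2-1\mid\g,\tilde Y]=\langle\g_j,v_i\rangle^2-|v_i|^2=O_*(m/n).
\]
The diagonal entries of $\widehat\Gamma-\Gamma_0$ and of $\M_E$ at position $(j,k)$ are
\[
(\Gamma_0)_{jk}\,\frac1n\sum_i(\tilde Z_{ij}^2\tilde Y_{ik}^2-1)\qquad\text{and}\qquad\frac{E_{jj}-E_{kk}}{\sigma_k-\sigma_j}.
\]
Their conditional means given $\g$ are therefore $(\Gamma_0)_{jk}O_*(m/n)$ and $O_*(am/n)$. Since $\Tr\Gamma_0\le\kappa$, summation and \eqref{e:cubic} give \eqref{e:condXi}.
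\end{proof}

\subsection{Proof of the main result}\label{s:pf1}

In this subsection the constants in $\lesssim$ have the form $C\beta^{-c}$. Put $\alpha_*=\alpha\wedge(1-\alpha)$. Let $q$, $\Lambda$ and $f=\Lambda(1)$ be given by Lemma~\ref{l:gauss} for the form $F$. They are the same for $F^\circ$.

Let $H$ be the diagonal operator with entries $\Lambda(\g_{jk}^2)/f$, and put $h=\Tr(H\Xi)$. By \eqref{e:g1} and \eqref{e:g3}, $\|H\|\lesssim\alpha_*^{-0.1}$. By symmetry, conditionally on the data,
\[
\Lambda(\langle\Xi\g^\circ,\g^\circ\rangle)=fh,\qquad\Lambda(T_{\rm odd})=0 .
\]
Finally, set
\[
\ve=\epsilon_0^2+\Bigl(\lambda_1+\frac\kappa{\sqrt n}\Bigr)\kappa\delta^2+\kappa\delta^{5/2}+\sd(U).
\]

\begin{proposition}\label{p:exp}
If $\ve\le\alpha_*$, then
\[
\bigl|e_n(\alpha)-\Lambda\bigl(\E[R-h\mid\g]\bigr)+f\,\E U\bigr|\lesssim\ve .
\]
\end{proposition}

\begin{proof}
Let $u=\E U$ and
\[
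\V=\ve+(\Tr\Xi)^2+2\|\Xi\|_2^2+\E^\circ(T_{\rm odd}^2+U^2)+\ve^{-1}\E^\circ(U-u)^2 .
\]
This is a polynomial of degree at most $16$ in the data. By Lemmas~\ref{l:basic}, \ref{l:cubic} and~\ref{l:boot}, $\V=O_*(\ve)$. We also have
\[
\E^\circ(R^\circ)^2\le3\V,\qquad\bigl(\E^\circ(U-u)^2\bigr)^{1/2}\le\V,\qquad|h|+|u|\lesssim\alpha_*^{-0.1}\V^{1/2}.
\]
The left-hand side of the claim is $\lesssim1$ by \eqref{e:g1}. So we may assume that $\ve$ is smaller than any prescribed $c\beta^C$.

\emph{Step 1: the bootstrap quantile.} For a constant $L$ to be chosen, put
\[
h_\pm=h+u\pm L\alpha_*^{-0.3}\V .
\]
Let $\mathcal E$ be the event that $\V\le\ve^{0.9}$ and $\Pb^\circ(|T^\circ-\bar T^\circ|>\ve)\le\ve^2$. Since $\delta^8\le\ve^3$, Lemma~\ref{l:basic} and Markov's inequality give $\Pb(\mathcal E^c)\lesssim\ve$.

Fix data in $\mathcal E$ and consider the polynomials $R^\circ_\pm=R^\circ-h_\pm\pm\ve$ in $(\eta,\eta')$. By \eqref{e:Tb},
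\begin{align*}
\Pb^\circ(T^\circ>q+h_+)&\le\Pb^\circ(F^\circ+R_+^\circ>q)+\ve^2,\\
\Pb^\circ(T^\circ>q+h_-)&\ge\Pb^\circ(F^\circ+R_-^\circ>q)-\ve^2 .
\end{align*}
Suppose that $L\ve^{1/4}\le1$. Then the conditional $L^2$ norm $e$ of $R_\pm^\circ$ satisfies $e^2\lesssim\alpha_*^{-0.2}\V\le\ve^{0.7}$, with a constant independent of $L$. In particular $e^4\lesssim\alpha_*$. Also,
\[
\Lambda(R^\circ_\pm)=\mp Lf\alpha_*^{-0.3}\V+\Lambda(U-u)\pm f\ve .
\]
The last two terms are $\lesssim\alpha_*^{0.95}\V$ in absolute value, by \eqref{e:g1}. Hence \eqref{e:g2} gives
\[
\bigl|\Pb^\circ(F^\circ+R_\pm^\circ>q)-\alpha\pm Lf\alpha_*^{-0.3}\V\bigr|+\ve^2\lesssim\alpha_*^{0.75}\V .
\]
By \eqref{e:g3}, $f\alpha_*^{-0.3}\gtrsim\alpha_*^{0.75}$. So we can choose $L\lesssim1$ such that
\[
\Pb^\circ(T^\circ>q+h_+)<\alpha<\Pb^\circ(T^\circ>q+h_-).
\]
Thus $q+h_-\le q^\circ\le q+h_+$ on $\mathcal E$.

\emph{Step 2: the coverage probability.} Put $R_\pm=R-h_\pm\mp\ve$. By Step 1 and Lemma~\ref{l:basic}, up to errors $\lesssim\ve$,
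\[
\Pb(T>q^\circ)\ \text{ lies between }\ \Pb(F+R_+>q)\ \text{ and }\ \Pb(F+R_->q).
\]
Given $\tilde Y$, the variables $R_\pm$ are polynomials in $\tilde Z$ of degree at most $16$. By Lemma~\ref{l:X}, $\|R_\pm\|_{L^6}\lesssim\alpha_*^{-0.1}\ve^{1/2}$. Apply \eqref{e:g2} conditionally on $\tilde Y$ and take expectations. Since $\g$ is independent of $\tilde Y$ and $\Lambda$ is linear,
\[
\bigl|\Pb(F+R_\pm>q)-\alpha-\Lambda\bigl(\E[R_\pm\mid\g]\bigr)\bigr|\lesssim\alpha_*^{0.75}\ve+\alpha_*^{-0.6}\ve^3\lesssim\ve .
\]
Finally, by \eqref{e:g1}, $\Lambda(\E[R_\pm\mid\g])$ differs from $\Lambda(\E[R-h\mid\g])-fu$ by $\lesssim\alpha_*^{0.65}\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\Delta$ is smaller than a small absolute constant. Then \eqref{e:stand} holds, and $\ve\le C\Delta\le1/2$.

Let $\alpha_*\ge\ve$. By \eqref{e:g1} and Lemmas~\ref{l:basic}, \ref{l:X} and~\ref{l:boot},
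\[
\bigl|\Lambda\bigl(\E[R-h\mid\g]\bigr)\bigr|+f|\E U|\lesssim\alpha_*^{0.95}(1+\|H\|)\kappa\delta^2\lesssim\Delta .
\]
Proposition~\ref{p:exp} gives $|e_n(\alpha)|\lesssim\Delta$.

For the other levels we use that $\alpha+e_n(\alpha)$ is nondecreasing in $\alpha$ and lies in $[0,1]$. If $\alpha<\ve$, then $|e_n(\alpha)|\le\ve+|e_n(\ve)|$. If $\alpha>1-\ve$, then $|e_n(\alpha)|\le\ve+|e_n(1-\ve)|$. In both cases the value of $\beta$ at the new level is at least half of its value at $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}\label{s:pf2}

Constants may now depend on $s_0$ and $\alpha$. In all three parts \eqref{e:stand} holds for large $n$, and
\[
a\asymp1,\qquad\rho\asymp\rr(\Sigma),\qquad\kappa\asymp\kappa_0,\qquad\|\Gamma\|\lesssim1,\qquad\delta^2\asymp\rho/n\to0 .
\]
The elements of $\HH$ are vectors, $G$ is a scalar, and $\LL$ is multiplication by $\CC=(I-\Sigma_Z)^{-1}$. Thus $\M_Ev=\CC\bar Dv$ with $\bar D=D-GI$. We define $\bar D^\circ$ in the same way. We first show that the quartic terms concentrate, and then compute the means.

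\begin{lemma}\label{l:quartic}
Let $Q$ be $T_4$, $T_4^\circ$ or $\langle H'\zeta,\zeta\rangle$, where $H'$ is nonrandom and $\|H'\|\lesssim1$. Then $\sd(Q)\lesssim\kappa\delta^2(\rho^{-1/2}+\delta)$.
\end{lemma}

\begin{proof}
If $\Tr\Sigma_Z\le1$, then $\rho\asymp1$ and Lemma~\ref{l:basic} suffices. Otherwise $n/\|\Gamma\|_2\asymp\kappa/\delta^2$. Then $Q$ is $\kappa/\delta^2$ times a quartic form in $(E,E^\circ)$ that is bounded by $C(\|E\|+\|E^\circ\|)^4$. By polarization, the derivative of this form is bounded by $C(\|E\|+\|E^\circ\|)^3$ times the operator norm of the increment.

Let $\mathcal N=\sup_{|x|=1}(\sum_i\langle X_i,x\rangle^4)^{1/4}$. By (F3), $\mathcal N=O_*(n^{1/4}+\sqrt\rho)$. Differentiate $x\T Ex$ and $x\T E^\circ x$ and use H\"older's inequality. The differential of $(\tilde X,\eta)\mapsto(E,E^\circ)$, from the Euclidean norm to the operator norm, is then bounded by
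\[
\frac Cn\Bigl(\mathcal N^2+n^{1/4}\mathcal N+\Bigl(\sum_i\eta_i^4\Bigr)^{1/4}\mathcal N\Bigr)=O_*\Bigl(\frac{\sqrt n+\rho}n\Bigr).
\]
The Poincar\'e inequality (F2) gives $\sd(Q)\lesssim\kappa\delta(\sqrt n+\rho)/n$, which is the claim.
\end{proof}

\begin{lemma}\label{l:mean}
We have $\E\bar T-\E\bar T^\circ=\sqrt2\,b_n+O(\kappa/n+\kappa\delta^4)$.
\end{lemma}

\begin{proof}
The quadratic terms both have mean $\kappa_0$. Put $\st_l=\Tr(\Sigma_Z\CC^l)$ and $\su_l=\Tr(\Sigma_Z^2\CC^l)$, so that $\st_l-\su_l=\st_{l-1}$ and $\Tr\Gamma=2\st_2$. For $A=E$ we have
\[
K_1=\CC B,\qquad K_2=\CC\bar D\CC B,\qquad K_3=\CC\bar D\CC\bar D\CC B-(B\T\CC B)\,\CC^2B .
\]
The pair $(E,E^\circ)$ is the average of $n$ independent centered copies of $\omega=(XX\T-\Sigma,\ \eta XX\T)$. So the mean of a cubic form in $(E,E^\circ)$ is $n^{-2}$ times its mean at $\omega$. For $Q_3$ the main contribution is $2\E(Z\T\CC^2Z)(Z\T\CC Z)=2\st_1\st_2+O(\st_2)$. It occurs once in the $X$-world. In the bootstrap world it occurs twice, from the terms in $(B^\circ,\bar D,B^\circ)$ and in $(B^\circ,\bar D^\circ,B)$. The other contributions are $O(\st_2)$.

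The mean of a quartic form is $1-1/n$ times its mean for Gaussian matrices with the covariance of $(E,E^\circ)$, plus $n^{-3}$ times its mean at $\omega$. By Lemma~\ref{l:pert}, the latter term is $O(\st_2\rho^2/n^3)$ for $Q_4$. In the Gaussian model, $B$, $B^\circ$, $\bar D$ and $\bar D^\circ$ are independent, because they are uncorrelated. The vectors $B$ and $B^\circ$ have covariance $\Sigma_Z/n$. For a diagonal matrix $M$, both $n\E\bar DM\bar D$ and $n\E\bar D^\circ M\bar D^\circ$ equal $\Tr(\Sigma_ZM)\Sigma_Z$ plus $M$ times a bounded diagonal matrix.

The table lists $n^2$ times the resulting means, up to $O(\st_2)$. The last three rows refer to the Gaussian model.
\[
\begin{array}{l|cc}
 &(A,A')=(0,E)&(A,A')=(E,E+E^\circ)\\\hline
Q_3&2\st_1\st_2&4\st_1\st_2\\
|J_2|^2&\st_2\su_2&3\st_2\su_2\\
2\langle J_1,J_3\rangle&2\st_1(\su_3-\st_3)&4\st_1(\su_3-\st_3)\\
-\langle K_1,J_1\rangle^2-|J_1|^2|K_1'|^2&-\st_2^2&-2\st_2^2
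\end{array}
\]
The columns sum to $-\st_1\st_2$ and $\st_2(\su_2-2\st_1)$. Their difference is $\st_2(\st_1-\su_2)$, and
\[
\st_1-\su_2=\sum_{j\ge2}\frac{\sigma_j(1-2\sigma_j)}{(1-\sigma_j)^2}.
\]
Multiplying by $2/(n\|\Gamma\|_2)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(i)]
Since $\|\Gamma\|_2\to\infty$ and $\|\Gamma\|\lesssim1$, we have $\lambda_1\to0$, $\kappa\to\infty$ and $\rho\asymp\kappa\|\Gamma\|_2\gg\kappa$. So $\Delta\asymp\kappa\rho/n$, and Lemma~\ref{l:quartic} shows that $\ve=o(\Delta)$. Also, $F-\kappa_0$ converges in law to $\mathcal N(0,2)$. Its distribution function is log-concave by (F5), so the derivatives converge too, and $f\to\varphi(z_\alpha)/\sqrt2$.

We claim that $\sd(\E[R-h\mid\g])=o(\Delta)$. For $h$ and for $T_4$ this follows from \eqref{e:condXi} and Lemma~\ref{l:quartic}. As $m=1$, we have $\|\xi\|_2^2=F(1+G)$, so $\E[\|\xi\|_2^2-F\mid\g]=0$. In \eqref{e:condT3} the error term is $o(\Delta)$, and the main term is
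\[
\frac2n\,F\cdot\g\T\CC\Sigma_Z\g+O_*(\kappa/n).
\]
Its standard deviation is $O((\rho+\kappa\sqrt\rho)/n)=o(\Delta)$. This proves the claim. By \eqref{e:g1} and Proposition~\ref{p:exp},
\begin{equation}\label{e:last}
e_n(\alpha)=f\,(\E R-\E h-\E U)+o(\Delta).
\end{equation}

Next we replace $H$ by $I$ in $\E h$. For diagonal $M$, \eqref{e:g1} gives
\[
f\,|\Tr((H-I)M)|=|\Lambda(\langle M\g,\g\rangle-\Tr M)|\lesssim\|M\|_2 .
\]
So $\|H-I\|_2\lesssim1$, and hence $|(H-I)V_1|=O_*(1)$. We have
\[
\E h-\E\Tr\Xi=2\E\langle(H-I)\xi^\circ,\zeta\rangle+\E\Tr\bigl((H-I)\Cov^\circ\zeta\bigr).
\]
Only the terms with $i=t=l$ in the proof of Lemma~\ref{l:cubic} contribute to the first mean. It is therefore $O(\sqrt\kappa\,\rho/n)=o(\Delta)$. Since $\zeta$ is conditionally Gaussian, $2\E\|\Cov^\circ\zeta\|_2^2\le\Var(|\zeta|^2)$. So the second mean is $o(\Delta)$ by Lemma~\ref{l:quartic}.

Now $\E R=\E\bar T-\kappa_0$ and $\E\Tr\Xi+\E U=\E\bar T^\circ-\kappa_0$. The expansion follows from \eqref{e:last} and Lemma~\ref{l:mean}. If $s_0<1/2$, then $b_n\asymp\kappa\Tr\Sigma_Z/n\asymp\Delta$.
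\end{proof}

For parts (ii) and (iii) put
\[
\omega_n=1+\frac{\kappa_0}{\sqrt n}+b_n,\qquad\pi_n=\E\bar T^\circ-\kappa_0G .
\]
Since $s_0<1/2$, we have $\kappa\delta^2\asymp b_n+\kappa/n\lesssim\omega_n$. Let $N_0$ be a standard normal variable independent of $F$.

\begin{lemma}\label{l:limit}
In the setting of (ii), $T-\pi_n=F-\kappa_0+\sqrt2\,b_n+o_{\Pb}(\omega_n)$. If
\[
\bigl(F-\kappa_0+\sqrt{18/n}\,\kappa_0N_0\bigr)/\omega_n
\]
converges in law along a subsequence, then along it the conditional law of $(T^\circ-\pi_n)/\omega_n$ converges weakly, in probability, to the same limit.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:basic} and~\ref{l:quartic}, the Taylor remainders and the fluctuations of $T_4$ and $T_4^\circ$ are $o_\Pb(\omega_n)$. Each cubic term has the form
\[
\langle\xi',\CC D'\xi''\rangle-G'\langle\xi',\CC\xi''\rangle .
\]
Apply the proof of Lemma~\ref{l:cubic} to the first summand alone. For $t\notin\{i,l\}$ the kernel is now $O_*(\Tr(\Gamma_0\Sigma_Z))=O_*(\sqrt\rho)$. So this summand has standard deviation $O(\delta+\kappa\sqrt\rho/n)=o(\omega_n)$.

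The second summand has mean $O(\kappa/n)$, and $G'=O_*(n^{-1/2})$. Since $\CC=I+\CC\Sigma_Z$, the factor $\langle\xi',\CC\xi''\rangle$ equals $\kappa_0\one\{\xi'=\xi''\}+O_*(\sqrt\rho+\kappa/\sqrt n)$. Using also $\|\xi\|_2^2=F(1+G)$, we obtain
\begin{align*}
T&=F-\kappa_0-\kappa_0G+\E\bar T+o_\Pb(\omega_n),\\
T^\circ&=\|\xi^\circ\|_2^2-\kappa_0-2\kappa_0(G+G^\circ)+\E\bar T^\circ+o_\Pb(\omega_n).
\end{align*}
The first claim follows from Lemma~\ref{l:mean}.

Write $V_i=Y_i\tilde V_i$, where $\tilde V_i\sim\mathcal N(0,\Gamma_0)$ is independent of $Y_i$. Let $A_{il}=\langle V_i,V_l\rangle/n$ and $\ell_i=-2\kappa_0Y_i^2/n$. Then $\Tr A=\kappa_0(1+G)+O_\Pb(n^{-1/2})$, and so
\[
T^\circ-\pi_n=\eta\T A\eta-\Tr A+\langle\ell,\eta\rangle+o_\Pb(\omega_n).
\]
The main term has conditional mean zero. Its conditional cumulant of order $r\ge2$ is
\[
2^{r-1}(r-1)!\,\Tr A^r+2^{r-3}r!\,\langle\ell,A^{r-2}\ell\rangle,\qquad\text{where }\Tr A^r=\Tr\widehat\Gamma^r .
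\]
Apply the law of large numbers to the diagonal and off-diagonal terms of $\Tr A^2$. Since $\E|V_1|^4=3(\kappa_0^2+2)$ and $\E\langle V_1,V_2\rangle^2=1$,
\[
\Tr A^2=1+\frac{3\kappa_0^2}n+o_\Pb(\omega_n^2),\qquad|\ell|^2=\frac{12\kappa_0^2}n+o_\Pb(\omega_n^2).
\]
So the conditional variance is $2+18\kappa_0^2/n+o_\Pb(\omega_n^2)$.

Lemma~\ref{l:wishart}, with weights $Y_i^2/n$, gives
\[
\|\widehat\Gamma-\Gamma_0\|=O_\Pb\bigl(\sqrt{\kappa/n}+\kappa\log n/n\bigr)=o_\Pb(\omega_n).
\]
Hence, for $r\ge3$,
\[
|\Tr\widehat\Gamma^r-\Tr\Gamma_0^r|\le r\|\widehat\Gamma-\Gamma_0\|\bigl(\|\widehat\Gamma\|_2+1\bigr)^{r-1}=o_\Pb(\omega_n^r).
\]
Also $\E\langle\ell,A\ell\rangle=n^{-1}\E|\sum_i\ell_iV_i|^2\lesssim\kappa^3/n^2=o(\omega_n^3)$ and $\|A\|=O_\Pb(\omega_n)$. So $\langle\ell,A^{r-2}\ell\rangle=o_\Pb(\omega_n^r)$ for $r\ge3$.

Thus the cumulants agree with those of $F-\kappa_0+\sqrt{18/n}\,\kappa_0N_0$ up to $o_\Pb(\omega_n^r)$. After division by $\omega_n$, the latter variables have a uniformly bounded exponential moment. The method of moments finishes the proof.
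\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii) and (iii)]
If $\Delta\to0$, Theorem~\ref{t:main} applies. Otherwise pass to a subsequence on which $\Delta$ is bounded away from zero, $F-\kappa_0$ converges in law, and $1/\omega_n$, $\kappa_0/(\sqrt n\,\omega_n)$ and $b_n/\omega_n$ converge. At least one of the last two limits is positive.

By Lemma~\ref{l:limit}, $(T-\pi_n)/\omega_n$ has a limit law $\mu_1$, and $(T^\circ-\pi_n)/\omega_n$ has a nonrandom conditional limit law $\mu_2$. These laws differ in mean or in variance. So there is an $\alpha$ for which $\mu_2$ has a unique upper $\alpha$-quantile $x$, and $x$ is not an upper $\alpha$-quantile of $\mu_1$. Then $(q^\circ-\pi_n)/\omega_n\to x$ in probability. All limit points of $\Pb(T>q^\circ)$ lie between $\mu_1((x,\infty))$ and $\mu_1([x,\infty))$, and this interval does not contain $\alpha$. This proves (ii).

In (iii), $F-\kappa_0$ converges in law to $\mathcal N(0,2)$. If $b<\infty$, Lemma~\ref{l:limit} shows that $T-\pi_n$ converges in law to $\mathcal N(\sqrt2\,b,2)$ and that $q^\circ-\pi_n\to z_\alpha\sqrt{2+18v}$ in probability. If $b=\infty$, it gives $(T-q^\circ)/\omega_n\to\sqrt2$ in probability. In both cases the stated limit follows.
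\end{proof}

\section{Gaussian comparison and anti-concentration}\label{s:gauss}

The comparison inequalities of \cite{NSU,GNSU} are of first order in the perturbation. Here we extract the linear term and bound what remains. The proof averages along a linear flow and so reduces the problem to one dimension, as in the stratification method of \cite{DLS}.

Let $\g$ be a standard Gaussian vector of any finite dimension. Let $F=\sum_i\lambda_i\g_i^2$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\sum_i\lambda_i^2=1$. Define $q$ by $\Pb(F>q)=\alpha$. Let $\alpha_*=\alpha\wedge(1-\alpha)$, and let $\beta$ be as in \eqref{e:Delta}. In this section the constants in $\lesssim$ have the form $C\beta^{-c}$.

\begin{lemma}\label{l:gauss}
Let $R$ be a polynomial in $\g$ of degree at most $16$, and let $e=\|R\|_{L^2}$. The limit
\[
\Lambda(R)=\lim_{x\downarrow0}x^{-1}\,\E\bigl[R\,\one\{q<F\le q+x\}\bigr]
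\]
exists, and
\begin{gather}
|\Lambda(R)|\lesssim\alpha_*^{0.95}e,\label{e:g1}\\
\bigl|\Pb(F+R>q)-\alpha-\Lambda(R)\bigr|\lesssim\alpha_*^{0.95}e^2+e^6,\label{e:g2}\\
f:=\Lambda(1)\gtrsim\alpha_*^{1.05}.\label{e:g3}
\end{gather}
\end{lemma}

By definition, $\Lambda$ is linear. It vanishes on polynomials that are odd in $\g$ or in one coordinate of $\g$. It does not change when $R$ is averaged over coordinates that do not enter $F$.

We first show that the gradient of $F$ is rarely small near the level $q$.

\begin{lemma}\label{l:small}
Let $N=\sum_i\lambda_i^2\g_i^2$ and $M=N+|F-q|$. Then $\|1/M\|_{L^{200}}\le C\beta^{-10}$.
\end{lemma}

\begin{proof}
It suffices to prove $\Pb(M\le u)\le C(u/\beta^{10})^{k_0/4}$ for $u\le c\beta^{10}$, where $c$ is small. Put $v^2=\sum_{i>k_0}\lambda_i^2$.

Suppose that $v\ge u^{1/4}$. The elementary symmetric polynomial of degree $k_0$ in the $\lambda_i^2$ is at least $v^{2k_0}/k_0!$. Hence
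\[
\Pb(N\le u)\le3\,\E\exp(-N/u)=3\prod_i(1+2\lambda_i^2/u)^{-1/2}\le C(u/v^2)^{k_0/2}\le Cu^{k_0/4}.
\]

Now suppose that $v<u^{1/4}$. Then $v^2<\beta$, so $\beta=1-\alpha=\Pb(F\le q)$. Also $v\le1/2$, so $\lambda_1^2\ge1/(2k_0)$. Write $F=F_1+t+F_2$, where
\[
F_1=\sum_{i\le k_0}\lambda_i\g_i^2,\qquad t=\sum_{i>k_0}\lambda_i,\qquad F_2=\sum_{i>k_0}\lambda_i(\g_i^2-1).
\]
By Chebyshev's inequality, $\Pb(F_2<-2v/\sqrt\beta)\le\beta/2$. So $\Pb(\lambda_1\g_1^2\le q-t+2v/\sqrt\beta)\ge\beta/2$, which gives
\[
q-t\ge\lambda_1\beta^2/4-2v/\sqrt\beta\ge c'\beta^2 .
\]
Let $\chi^2=\sum_{i\le k_0}\g_i^2$. On the event $M\le u$ we have $F_1\le\sqrt u\,\chi$ and $F\ge q-u$. Hence $\sqrt u\,\chi+|F_2|\ge c'\beta^2/2$. The left-hand side is $O_*(u^{1/4})$. By Markov's inequality, the event has probability at most $C(u^{1/4}/\beta^2)^{k_0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
\emph{Step 1: the flow.} Let $\g(t)=(\exp(t\lambda_i)\g_i)_i$ and
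\[
J_t=\exp\Bigl(t\sum_i\lambda_i-\frac12\sum_i\bigl(\exp(2t\lambda_i)-1\bigr)\g_i^2\Bigr).
\]
A change of variables gives $\E\psi(\g)=\E[\psi(\g(t))J_t]$ and $\E\psi(\g(t))=\E[\psi(\g)J_{-t}]$. For fixed $s$ and small $|t|$,
\[
\E J_t^s=\prod_i\frac{\exp(st\lambda_i)}{\bigl(1+s(\exp(2t\lambda_i)-1)\bigr)^{1/2}}\le\exp(C_st^2).
\]
Fix an absolute $t_0\le1/100$ such that $\|J_t\|_{L^{400}}\le2$ for $|t|\le3t_0$. Let $\chi$ be a smooth probability density supported in $I=[-t_0,t_0]$. Put
\[
w(t)=\chi(t)J_t,\qquad F_t=F(\g(t)),\qquad R_t=R(\g(t)),
\]
and
\[
\omega=\sup_t\bigl(|w(t)|+|w'(t)|\bigr),\qquad b=\sup_{|t|\le3t_0}\bigl(|R_t|+|R_t'|\bigr).
\]
For $|t|\le3t_0$ we have $N\le F_t'\le3N$ and $|F_t''|\le5N$.

The first two derivatives of $\log J_t$ are quadratic polynomials with bounded $L^2$ norms. Since $\omega\le C\int|w''|$, it follows that $\|\omega\|_{L^{200}}\le C$.

Next, $R_t'=(\mathcal DR)(\g(t))$, where $\mathcal D=\sum_i\lambda_i\g_i\partial_i$. The operator $\mathcal D$ does not raise the degree, and $|\mathcal DR|\le N^{1/2}|\nabla R|$. By (F1) and (F2), both $\mathcal DR$ and $\mathcal D^2R$ are $O_*(e)$. Bound $b$ by $C\int_{-3t_0}^{3t_0}(|R_t|+|R_t'|+|R_t''|)\,dt$ and change variables. This gives $b=O_*(e)$.

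Finally, let $\mathcal A=\{F_{-2t_0}\le q\le F_{2t_0}\}$. Changing variables in each of the two inequalities and applying H\"older's inequality gives $\Pb(\mathcal A)\le C\alpha_*^{0.99}$.

\emph{Step 2: the linear term.} Let $t_*$ be the solution of $F_t=q$ in $[-3t_0,3t_0]$. Put $\ell=w(t_*)R_{t_*}/F'_{t_*}$, and $\ell=0$ if there is no solution. If $t_*$ exists, then $M\le CN$. So
\[
|\ell|\le C\omega\,(b/M)\,\one_{\mathcal A}.
\]
By the change of variables,
\[
x^{-1}\E\bigl[R\,\one\{q<F\le q+x\}\bigr]=\E\,x^{-1}\!\int w(t)R_t\,\one\{q<F_t\le q+x\}\,dt .
\]
The expression under the expectation on the right is at most $C\omega b/(N\vee x)$, and it vanishes unless $M\le C(N\vee x)$. So it is dominated by $C\omega b/M$, and it tends to $\ell$ almost surely. Therefore $\Lambda(R)=\E\ell$. H\"older's inequality and Lemma~\ref{l:small} give \eqref{e:g1}.

\emph{Step 3: the remainder.} The quantity bounded in \eqref{e:g2} is $|\E\mathcal R|$, where
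\[
\mathcal R=\int w(t)\bigl(\one\{F_t+R_t>q\}-\one\{F_t>q\}\bigr)\,dt-\ell .
\]
We have $\mathcal R=0$ unless $|F_t-q|\le b$ for some $t\in I$. Assume that such a $t$ exists. Then $M\le C(N+b)$.

If $b>t_0N/4$, then $M\le Cb$. Hence $|\mathcal R|\le C\omega(1+b/M)\le C\omega(b/M)^6$.

If $b\le t_0N/4$, then $M\le CN$, the root $t_*$ exists, and $\mathcal A$ holds. On $[-3t_0,3t_0]$ the function $F_t+R_t$ has derivative at least $N/2$. It takes the value $q$ at a point $t_1$ with $|t_1-t_*|\le2b/N$. Taylor's formula at $t_*$ gives
\[
t_*-t_1=R_{t_*}/F'_{t_*}+O(b^2/N^2).
\]
The integral in $\mathcal R$ equals $\int_{t_1}^{t_*}w$. Hence $|\mathcal R|\le C\omega b^2/N^2$.

In all cases,
\[
|\mathcal R|\le C\omega\bigl((b/M)^2\,\one_{\mathcal A}+(b/M)^6\bigr).
\]
H\"older's inequality and Lemma~\ref{l:small} give \eqref{e:g2}.

\emph{Step 4: the density.} The function $\Psi(x)=\Pb(F\le x)$ is log-concave by (F5). Choose $q'$ with $\Psi(q')=1-\alpha/2$. Then
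\[
\frac f{1-\alpha}\ge\frac{\log\Psi(q')-\log\Psi(q)}{q'-q}\ge\frac\alpha{2(q'-q)}.
\]
The twentieth central moment of $F$ is bounded, so $q'-q\le C\alpha_*^{-0.05}$ by Markov's inequality. This proves \eqref{e:g3}.
\end{proof}

\appendix
\section{Auxiliary results}\label{s:app}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] (Hypercontractivity; see \cite[Section 3.2]{LT}.) Let $R$ be a polynomial of degree at most $r$ in independent standard normal variables, with coefficients in a normed space. Then $(\E\|R\|^s)^{1/s}\le C(r,s)\,\E\|R\|$ for every $s<\infty$.
\item[(F2)] For a real polynomial $R$ of degree at most $r$ in such variables, $\Var R\le\E|\nabla R|^2\le r\,\E R^2$. Both inequalities follow from the Hermite expansion.
\item[(F3)] (Chevet's inequality; see \cite[Section 3.3]{LT}.) Let $\mathbf G$ have independent standard normal entries, and let $\mathcal U,\mathcal W$ be bounded symmetric sets. Then
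\[
\E\sup_{u\in\mathcal U,\,v\in\mathcal W}\langle u,\mathbf Gv\rangle\lesssim\operatorname{rad}(\mathcal U)\operatorname{w}(\mathcal W)+\operatorname{rad}(\mathcal W)\operatorname{w}(\mathcal U).
\]
Here $\operatorname{rad}(\mathcal U)=\sup_{u\in\mathcal U}|u|$, and $\operatorname{w}(\mathcal U)=\E\sup_{u\in\mathcal U}\langle u,\g\rangle$ is the Gaussian width. In particular, $\E\|A\mathbf GB\|\lesssim\|A\|\|B\|_2+\|A\|_2\|B\|$.
\item[(F4)] Let $h$ be a kernel of $r$ independent, identically distributed arguments that is centered in each argument. Its sum over all $r$-tuples of distinct indices from $\{1,\dots,n\}$ has $L^2$ norm at most $(r!\,n^r)^{1/2}\|h\|_{L^2}$. Indeed, terms with different index sets are orthogonal.
\item[(F5)] (Pr\'ekopa \cite{Prekopa}.) Marginals of log-concave functions are log-concave. In particular, $x\mapsto\Pb(F(\g)\le x)$ is log-concave when $F$ is convex and $\g$ is standard Gaussian.
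\end{enumerate}

The following weighted form of the bound in \cite{KLcov} is standard. We include the short proof.

\begin{lemma}\label{l:wishart}
Let $x_1,\dots,x_n$ be independent $\mathcal N(0,\Sigma_0)$ vectors, and let $c\in\R^n$. Then
\[
\Bigl\|\sum_ic_i(x_ix_i\T-\Sigma_0)\Bigr\|=O_*\Bigl(|c|\sqrt{\|\Sigma_0\|\Tr\Sigma_0}+\max_i|c_i|\,\Tr\Sigma_0\Bigr).
\]
\end{lemma}

\begin{proof}
By (F1) it suffices to bound the mean. By Jensen's inequality we may replace $\Sigma_0$ by $x_i'x_i'{}\T$, where $x_i'$ is an independent copy of $x_i$. The vectors $u_i=(x_i+x_i')/\sqrt2$ and $v_i=(x_i-x_i')/\sqrt2$ are independent $\mathcal N(0,\Sigma_0)$, and $x_ix_i\T-x_i'x_i'{}\T=u_iv_i\T+v_iu_i\T$. So the mean is at most
\[
2\,\E\bigl\|\Sigma_0^{1/2}\mathbf G\diag(c)\,\mathbf G'{}\T\Sigma_0^{1/2}\bigr\|,
\]
with independent standard Gaussian matrices $\mathbf G$ and $\mathbf G'$. Apply (F3) first to $\mathbf G$ and then to $\mathbf G'$.
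\end{proof}

\end{document}
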